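\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nach}{{\sf Nach}}
\newcommand{\Pries}{{\sf Pries}}
\newcommand{\DL}{{\sf DL}}
\newcommand{\Des}{{\sf Des}}
\newcommand{\Cat}{{\sf C}}
\newcommand{\unbal}{\boldsymbol{\mathit{unba}\ell}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\tle}{\trianglelefteq}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\begin{document}

\title[Priestley spaces among Nachbin spaces]{Priestley spaces among Nachbin spaces and the effective descent problem}
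\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize Priestley spaces among Nachbin spaces (compact ordered spaces) by two kinds of forbidden subspaces. We use this to determine the effective descent morphisms of Priestley spaces, or equivalently of spectral spaces, which solves a problem of Janelidze and Sobral. They are the maps along which every chain with at most three elements lifts, and every nonempty closed chain has a nonempty open part that lifts. Dually, effective codescent of bounded distributive lattices is an extension property of homomorphisms into the real unit interval. We show that it cannot be expressed in $\mathcal L_{\omega_1\omega}$, whereas for the $\ell$-algebras dual to Nachbin spaces it amounts to a single first-order condition on the proximity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stone spaces are easy to recognize among compact Hausdorff spaces: they are the ones that contain no nontrivial continuum. In the presence of order, compact Hausdorff spaces give way to Nachbin spaces \cite{Nac65} and Stone spaces to Priestley spaces. Both categories have algebraic duals. The category $\Pries$ of Priestley spaces is dual to that of bounded distributive lattices \cite{Pri70}. Gelfand duality was extended to the category $\Nach$ of Nachbin spaces by De Rudder and Hansoul \cite{DH18}, and by Bezhanishvili and Morandi \cite{BM26}, who describe the dual of $\Nach$ by means of proximities on $\ell$-algebras.

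The way $\Pries$ sits inside $\Nach$ is less well understood. Stralka \cite{Str80} found a closed order on the Cantor set that violates the Priestley separation axiom, so it is not enough to exclude continua. In the positive direction, Bezhanishvili, Mines, and Morandi \cite{BMM02} proved that every scattered Nachbin space is a Priestley space.

This difficulty lies behind a basic problem about Priestley duality. A map $p : E \to B$ is an effective descent morphism if spaces over $B$ amount to spaces over $E$ equipped with gluing data. By a theorem of Makkai, the effective descent morphisms of Stone spaces are the surjections (see \cite{JST04}). For Priestley spaces, descent was studied by Dias and Sobral \cite{DS06}, and the problem of describing the effective descent morphisms is the title question of Janelidze and Sobral's paper \cite{JS14}. It is answered there when $B$ is finite, and when $p$ is both open and order-open. As far as we know, the general case has remained open. The gluing can be carried out in $\Nach$, and the obstacle is to decide whether its result is a Priestley space.

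We settle both questions. We first prove that a Nachbin space is a Priestley space iff it contains neither an ordered analog of a continuum nor a space of the kind constructed by Stralka (Theorem~\ref{thm: forbidden}). Say that a chain in $B$ \emph{lifts} if it is contained in the image of a chain in $E$. Our main result (Theorem~\ref{thm: main}) is that $p$ is an effective descent morphism in $\Pries$ iff
\begin{enumerate}[label=(D\arabic*)]
\item every chain in $B$ with at most three elements lifts, and
\item every nonempty closed chain in $B$ has a nonempty relatively open subset that lifts.
\end{enumerate}
The first condition is familiar from finite posets \cite{JS02}, and is all that is required in $\Nach$. The second is new. It shows that lifting all finite chains is sufficient, but that lifting chains of any bounded size is not. It also shows that effectiveness depends only on the underlying map of posets.

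On the algebraic side we obtain a description of the effective codescent morphisms of distributive lattices in terms of real-valued homomorphisms (Theorem~\ref{thm: lattices}). No description by first-order axioms, or even by a sentence of $\mathcal L_{\omega_1\omega}$, is possible (Theorem~\ref{thm: not Borel}). For the algebras of \cite{BM26}, in contrast, one axiom suffices (Theorem~\ref{thm: unbal}).

Section~\ref{sec: prelim} collects what we need about chains and descent. In Section~\ref{sec: forbidden}, we prove the forbidden subspace theorem. In Section~\ref{sec: Nach}, we treat descent in $\Nach$, and in Section~\ref{sec: Pries}, we prove the main result. Section~\ref{sec: algebra} contains the algebraic consequences. Lastly, in Section~\ref{sec: comparison}, we recover and strengthen the previously known cases.

\section{Preliminaries} \label{sec: prelim}

A \emph{Nachbin space} is a compact Hausdorff space $X$ with a partial order that is a closed subset of $X \times X$. It is a \emph{Priestley space} if, whenever $x \not\le y$, some clopen upset contains $x$ and misses $y$. The morphisms of $\Nach$, and of its full subcategory $\Pries$, are the continuous order-preserving maps. By a \emph{subspace} we always mean a closed subset with the induced topology and order.

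Subspaces and products of Priestley spaces are Priestley spaces. In both categories, the pullback of $p : E \to B$ and $f : A \to B$ is the subspace
\[
E \times_B A = \{ (e,a) : p(e) = f(a) \}
\]
of $E \times A$. In a Priestley space, the differences $U \setminus V$ of clopen upsets form a basis. Priestley duality \cite{Pri70} is a dual equivalence between $\Pries$ and the category $\DL$ of bounded distributive lattices. It sends a space to its lattice of clopen upsets and a lattice to its space of prime filters, ordered by inclusion. Subspaces correspond to quotient lattices.

A \emph{jump} of a chain $C$ is a pair $u < v$ in $C$ with no element of $C$ strictly in between. We then write $u \lessdot v$. The following facts are standard.

\begin{lemma} \label{lem: chains}
Let $X \in \Nach$ and let $C \subseteq X$ be a nonempty chain.
\begin{enumerate}
\item The closure $\overline C$ is a chain. Hence maximal chains are closed.
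\item If $C$ is closed, then it has a least and a greatest element, and its topology is the interval topology.
\item $C$ is closed iff it contains the join and meet in $X$ of each of its nonempty subsets.
\item Let $C$ be closed and $U$ clopen in $C$. If $x < y$ in $C$, $x \in U$, and $y \notin U$, then $C$ has a jump $u \lessdot v$ with $u \in U$ and $v \notin U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Comparability is a closed relation.

(2) The closed sets $C \cap \up x$, for $x \in C$, have the finite intersection property. This gives a greatest element, and dually a least one. The interval topology is Hausdorff and coarser than the compact topology of $C$, so the two agree.

(3) If $D$ is a nonempty chain, then $\max \overline D$ is the join of $D$ in $X$ because each $\down x$ is closed, and dually for meets. This proves one implication. For the other, let $x \in \overline C \setminus C$. By assumption, $C \cap \down x$ is empty or has a greatest element, and $C \cap \up x$ is empty or has a least element. Thus an open interval of $\overline C$ around $x$ misses $C$, which is impossible.

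(4) Let $u$ be the greatest element of $U \cap \down y$, and $v$ the least element of $(C \setminus U) \cap \up u$.
\end{proof}

We next recall descent (see, e.g., \cite{JST04}). Let $\Cat$ be $\Nach$ or $\Pries$, and let $p : E \to B$ be a morphism of $\Cat$.

\begin{definition}
A \emph{descent datum} for $p$ consists of morphisms $\gamma : P \to E$ and $\xi : E \times_B P \to P$ of $\Cat$, where $P$ lies over $B$ via $p\gamma$, such that
\[
\gamma\xi(e,z) = e, \qquad \xi(\gamma(z), z) = z, \qquad \xi(e, \xi(e',z)) = \xi(e,z).
\]
The category $\Des_\Cat(p)$ has these data as objects, and morphisms over $E$ that commute with $\xi$ as morphisms.
\end{definition}

The \emph{comparison functor} $\Phi : \Cat/B \to \Des_\Cat(p)$ sends $f : A \to B$ to $P = E \times_B A$, with $\gamma(e,a) = e$ and $\xi(e,(e',a)) = (e,a)$.

\begin{definition}
We call $p$ an \emph{effective descent morphism} in $\Cat$ if $\Phi$ is an equivalence. The corresponding morphism of a dually equivalent category is then called an \emph{effective codescent morphism}.
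\end{definition}

Equivalently, the pullback functor $p^* : \Cat/B \to \Cat/E$ is monadic.

\section{Order-continua and Stralka spaces} \label{sec: forbidden}

In this section we describe two ways in which the Priestley separation axiom can fail, and prove that there are no others.

\begin{definition}
An \emph{order-continuum} is a Nachbin space with at least two points whose only clopen upsets are the empty set and the whole space.
\end{definition}

Taking preimages of clopen upsets shows that every morphism from an order-continuum to a Priestley space is constant. In particular, no order-continuum is a Priestley space.

\begin{definition}
Let $(K, \preceq)$ be a nonempty totally ordered Priestley space without isolated points. We write $S(K)$ for the space $K$ with the relation
\[
x \sqsubseteq y \iff x = y \ \text{ or } \ x \lessdot y,
\]
and call ordered spaces of this form \emph{Stralka spaces}.
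\end{definition}

The example of \cite{Str80} is $S(K)$ for $K$ the Cantor set with its usual order.

\begin{lemma} \label{lem: Stralka}
Let $S(K)$ be a Stralka space.
\begin{enumerate}
\item $S(K)$ is a Nachbin space, but not a Priestley space.
\item Every morphism from $S(K)$ to a Priestley space preserves $\preceq$.
\item Every nonempty open subset of $S(K)$ contains a Stralka subspace $S(J)$, where $J$ is an interval of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x \lessdot y \lessdot z$, then $y$ is isolated. Since this does not happen, $\sqsubseteq$ is a partial order. We have $x \not\sqsubseteq y$ iff $y$ is strictly below $x$ in $K$ or some point lies strictly between them. This is an open condition, so $S(K) \in \Nach$.

By Lemma~\ref{lem: chains}(4), each clopen upset of $S(K)$ is an upset of $(K, \preceq)$. This yields (2). It also shows that the only clopen upset of $S(K)$ containing $\min K$ is $K$. But $\min K \not\sqsubseteq \max K$ because $K$ is infinite, and (1) follows.

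For (3), the open set contains a nonempty difference $J$ of clopen upsets of $K$. Being a clopen interval, $J$ has no isolated points, and its jumps are the jumps of $K$ that lie in $J$.
\end{proof}

We need two lemmas on extending clopen upsets.

\begin{lemma} \label{lem: extension}
Let $X \in \Nach$, let $\{F_i\}$ be a down-directed family of subspaces, and let $F = \bigcap F_i$. For each clopen upset $W$ of $F$ there are $i$ and a clopen upset $W'$ of $F_i$ with $W' \cap F = W$.
\end{lemma}

\begin{proof}
The product $W \times (F \setminus W)$ of compact sets misses the closed relation $\le$. Therefore, there are open sets $G \supseteq W$ and $H \supseteq F \setminus W$ such that $G \times H$ misses $\le$. In particular, $G \cap H = \varnothing$. By compactness, $F_i \subseteq G \cup H$ for some $i$. Take $W' = G \cap F_i$.
\end{proof}

For $X \in \Nach$, write $x \tle y$ if every clopen upset containing $x$ contains $y$. This is a closed quasi-order containing $\le$, and it equals $\le$ iff $X$ is a Priestley space. For $u \tle v$, we regard
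\[
I(u,v) = \{ z \in X : u \tle z \tle v \}
\]
as a subspace of $(X, \le)$.

\begin{lemma} \label{lem: intervals}
Each clopen upset of $I(u,v)$ is the intersection of $I(u,v)$ with a clopen upset of $X$.
\end{lemma}

\begin{proof}
The set $I(u,v)$ is the intersection of the down-directed family of all $U \setminus V$, where $U, V$ are clopen upsets with $u \in U$ and $v \notin V$. By Lemma~\ref{lem: extension}, a clopen upset $W$ of $I(u,v)$ extends to a clopen upset $W'$ of one such $U \setminus V$. Then $W' \cup V$ is a clopen upset of $X$ that meets $I(u,v)$ in $W$.
\end{proof}

\begin{remark}
For $u = v$, this is an ordered form of the fact that the quasicomponents of a compact Hausdorff space are connected. In topological dynamics the same idea appears as the internal chain transitivity of chain components (see \cite{Aki93}).
\end{remark}

\begin{theorem}[Forbidden subspaces for $\Pries$] \label{thm: forbidden}
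A Nachbin space is a Priestley space iff none of its subspaces is an order-continuum or a Stralka space.
\end{theorem}

\begin{proof}
The condition is necessary because subspaces of Priestley spaces are Priestley spaces. For the converse, suppose that $X \in \Nach$ contains no order-continuum and is not a Priestley space. We produce a Stralka subspace.

Let $u \in X$. A clopen upset of $X$ either contains $I(u,u)$ or misses it. By Lemma~\ref{lem: intervals}, $I(u,u)$ has only trivial clopen upsets, so it is a singleton. Thus $\tle$ is a partial order, and $(X, \tle)$ is a Priestley space. For the rest of the proof, chains, jumps, and betweenness refer to $\tle$.

Choose $x \tle y$ with $x \not\le y$. Call a closed chain \emph{good} if its least element is $x$, its greatest element is $y$, and $u \le v$ for each of its jumps $u \lessdot v$.

\begin{claim}
There is a minimal good chain.
\end{claim}

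\begin{proof}[Proof of the Claim]
Let $M$ be a maximal chain in $I(x,y)$. It is closed and contains $x$ and $y$. If $u \lessdot v$ in $M$, then $I(u,v) = \{u,v\}$ by maximality. Were $u \not\le v$, the set $\{u\}$ would be a clopen upset of $I(u,v)$, and Lemma~\ref{lem: intervals} would contradict $u \tle v$. Thus $M$ is good.

By Zorn's lemma, it remains to show that the intersection $K$ of a nested family of good chains $K_i$ is good. Let $u \lessdot v$ in $K$, and suppose that $u \not\le v$. The sets $F_i = K_i \cap I(u,v)$ have intersection $\{u,v\}$. By Lemma~\ref{lem: extension}, some $(F_i, \le)$ has a clopen upset $W$ containing $u$ but not $v$. Lemma~\ref{lem: chains}(4) gives a jump $u' \lessdot v'$ of $F_i$ with $u' \in W$ and $v' \notin W$. Since $F_i$ is an interval of $K_i$, this is a jump of $K_i$, so $u' \le v'$. This contradicts that $W$ is an upset.
\end{proof}

Let $K$ be a minimal good chain, and let $u, v \in K$ be distinct with $u \le v$. Deleting from $K$ the points strictly between $u$ and $v$ leaves a good chain, so there are no such points. Consequently, for all $u, v \in K$,
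\begin{equation} \label{eqn: jumps}
u \le v \iff u = v \ \text{ or } \ u \lessdot v.
\end{equation}
If $z \in K \setminus \{x,y\}$ were isolated in $K$, there would be jumps $u \lessdot z \lessdot v$. Then $u \le v$ by transitivity, contrary to \eqref{eqn: jumps}. So only $x$ and $y$ can be isolated. Moreover, $K \ne \{x,y\}$ because $x \not\le y$. Removing the isolated points of $K$ therefore leaves a nonempty clopen interval $J$ without isolated points. By \eqref{eqn: jumps}, the subspace $(J, \le)$ of $X$ is the Stralka space $S(J)$.
\end{proof}

\begin{remark}
Both obstructions are needed. The trivially ordered unit interval contains no Stralka space. A Stralka space $S(K)$ contains no order-continuum, since it maps injectively to the Priestley space $K$.

If $S(K)$ is metrizable, then the clopen upsets of $K$ form a countable dense bounded chain, so $K$ is isomorphic to the Cantor set. Thus, for metrizable spaces, the second obstruction is exactly Stralka's original example.
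\end{remark}

We will use the theorem in the following form.

\begin{corollary} \label{cor: fibers}
Let $f : A \to B$ be a $\Nach$-morphism such that $B$ and all fibers of $f$ are Priestley spaces. If $A$ is not a Priestley space, then it has a Stralka subspace $S(K)$. Moreover, $f$ is order preserving on $(K, \preceq)$ and is not constant on any nonempty open subset of $K$.
\end{corollary}

\begin{proof}
An order-continuum in $A$ would be sent by $f$ to a point, and so would lie in a fiber. Hence there is none, and Theorem~\ref{thm: forbidden} provides $S(K)$. Since no fiber contains a Stralka space, the remaining assertions follow from Lemma~\ref{lem: Stralka}.
\end{proof}

\section{Descent for Nachbin spaces} \label{sec: Nach}

We now reduce descent in $\Pries$ to a question to which the previous section applies. The arguments of this section are adaptations of known ones (see \cite{JS02,JST04,DS06}), and are included to keep the paper self-contained.

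\begin{definition}
Let $p : E \to B$ be a $\Nach$-morphism. A chain $C \subseteq B$ \emph{lifts} if $C \subseteq p[D]$ for some chain $D \subseteq E$.
\end{definition}

By Lemma~\ref{lem: chains}(1), $D$ may be taken closed, so the closure of a chain that lifts also lifts. Choosing a point of $D$ over each point of $C$, we see that $C$ lifts iff $p$ has an order-preserving section over $C$. The section need not be continuous. In particular, (D1) says that each triple $b_0 \le b_1 \le b_2$ is the image of a triple $e_0 \le e_1 \le e_2$.

\begin{lemma} \label{lem: D1 necessary}
Every effective descent morphism in $\Nach$ or in $\Pries$ satisfies \textup{(D1)}.
\end{lemma}

\begin{proof}
Being an equivalence, $\Phi$ reflects isomorphisms. If $b \notin p[E]$, then $\Phi$ sends $\varnothing \to \{b\}$ to an isomorphism. If $b_0 < b_1$ does not lift, then $\Phi$ sends the identity map from the antichain $\{b_0,b_1\}$ to the chain $\{b_0,b_1\}$ to an isomorphism. Hence chains with at most two elements lift.

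Suppose that $b_0 < b_1 < b_2$ does not lift. Let $P = p^{-1}\{b_0,b_1,b_2\}$, and let $\le'$ be the order of $E$ on $P$ with all pairs over $(b_0,b_2)$ removed. This relation is closed, and it is transitive because the chain does not lift. The map $p : (P, \le') \to B$ is locally constant and its fibers are Priestley spaces, so $(P, \le') \in \Pries$ by Corollary~\ref{cor: fibers}. The inclusion $\gamma : P \to E$ and the map $\xi(e,z) = e$ are morphisms and form a descent datum.

Suppose this datum is isomorphic to $\Phi(A)$. Then $A$ has exactly one point $a_i$ over each $b_i$. Lifting $b_0 < b_1$ and $b_1 < b_2$ shows that $a_0 \le a_1 \le a_2$. If $e_0 \le e_2$ is a lift of $b_0 < b_2$, then $(e_0,a_0) \le (e_2,a_2)$, and so $e_0 \le' e_2$. This contradicts the definition of $\le'$.
\end{proof}

\begin{proposition} \label{prop: Nach}
A morphism $p : E \to B$ is an effective descent morphism in $\Nach$ iff it satisfies \textup{(D1)}.
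\end{proposition}

\begin{proof}
By Lemma~\ref{lem: D1 necessary}, we only need to prove sufficiency. A morphism $\Phi(A) \to \Phi(A')$ has the form $(e,a) \mapsto (e,g(a))$ for a unique map $g : A \to A'$ over $B$. The projection $E \times_B A \to A$ is a continuous surjection of compact Hausdorff spaces, hence a quotient map, so $g$ is continuous. It is order preserving because two-element chains lift. Thus $\Phi$ is full and faithful.

Let $(P, \gamma, \xi)$ be a descent datum. Put $z \sim z'$ if $p\gamma(z) = p\gamma(z')$ and $\xi(\gamma(z'),z) = z'$. This is a closed equivalence relation, so $A = P/{\sim}$ is compact Hausdorff. Let $q : P \to A$ be the quotient map and $f : A \to B$ the continuous map induced by $p\gamma$. The class of $z$ has exactly one point over each $e$ with $p(e) = p\gamma(z)$, namely $\xi(e,z)$. Therefore, $(\gamma,q) : P \to E \times_B A$ is a continuous bijection, hence a homeomorphism, and we use it to identify the two spaces.

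Let $\le$ on $A$ be the image under $q \times q$ of the order of $P$. It is closed, reflexive, and preserved by $f$. Suppose that $a \le a'$, as witnessed by $z \le z'$. If $e \le e'$ lie over $f(a)$ and $f(a')$, then
\[
(e,a) = \xi(e,z) \le \xi(e',z') = (e',a').
\]
It follows that $(e,a) \le (e',a')$ in $P$ iff $e \le e'$ and $a \le a'$. Given $a_0 \le a_1 \le a_2$, use (D1) to choose $e_0 \le e_1 \le e_2$ over their images. Then $(e_0,a_0) \le (e_1,a_1) \le (e_2,a_2)$, so $a_0 \le a_2$. If $a \le a' \le a$, then $f(a) = f(a')$, and for $e$ over this point we get $(e,a) = (e,a')$. Thus $A \in \Nach$ and $(P,\gamma,\xi) \cong \Phi(A)$.
\end{proof}

\begin{corollary} \label{cor: reduction}
A $\Pries$-morphism $p : E \to B$ is an effective descent morphism in $\Pries$ iff it satisfies \textup{(D1)} and, for each $\Nach$-morphism $A \to B$,
\[
E \times_B A \in \Pries \ \Longrightarrow \ A \in \Pries.
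\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem: D1 necessary} we may assume (D1), so that $\Phi : \Nach/B \to \Des_\Nach(p)$ is an equivalence. Under it, the full subcategory $\Des_\Pries(p)$ corresponds to those $A$ with $E \times_B A \in \Pries$. These include all objects of $\Pries/B$, and the displayed implication says that there are no others.
\end{proof}

\section{Descent for Priestley spaces} \label{sec: Pries}

Combining the two previous sections, we arrive at the main result. We then draw several consequences and show that (D2) cannot be replaced by the lifting of chains of a fixed size.

\begin{theorem}[Effective descent for $\Pries$] \label{thm: main}
A morphism $p : E \to B$ of Priestley spaces is an effective descent morphism in $\Pries$ iff
\begin{enumerate}[label={\upshape(D\arabic*)}]
\item every chain in $B$ with at most three elements lifts, and
\item every nonempty closed chain in $B$ has a nonempty relatively open subset that lifts.
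\end{enumerate}
\end{theorem}

\begin{proof}
We assume (D1) and show that (D2) is equivalent to the implication in Corollary~\ref{cor: reduction}.

First suppose that (D2) holds. Let $f : A \to B$ be a $\Nach$-morphism with $E \times_B A \in \Pries$, and assume that $A \notin \Pries$. Since $p$ is onto, each fiber of $f$ is isomorphic to a subspace of $E \times_B A$, and so is a Priestley space. By Corollary~\ref{cor: fibers}, $A$ has a Stralka subspace $S(K)$ such that $f$ is order preserving on $(K, \preceq)$. Then $f[K]$ is a nonempty closed chain, so it has a nonempty relatively open subset that lifts. Applying Lemma~\ref{lem: Stralka}(3) to the preimage of this subset, we may shrink $K$ and assume that $f[K] \subseteq p[D]$ for a closed chain $D \subseteq E$.

The compact space
\[
Q = \{ (d,k) \in D \times K : p(d) = f(k) \}
\]
carries two closed orders. Let $Q_1$ be $Q$ with the product of $\le$ and $\sqsubseteq$, and let $Q_2$ be $Q$ with the product of $\le$ and $\preceq$. Then $Q_1$ is a subspace of $E \times_B A$, hence a Priestley space.

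Let $k_0 = \min K$ and $k_1 = \max K$, and choose $d_0 \le d_1$ in $D$ over $f(k_0)$ and $f(k_1)$. Since $k_0 \not\sqsubseteq k_1$, some clopen upset $W$ of $Q_1$ contains $(d_0,k_0)$ and misses $(d_1,k_1)$. Let $M$ be a maximal chain of $Q_2$ through these two points. By Lemma~\ref{lem: chains}, $M$ has a jump
\[
(d,k) \lessdot (d',k') \quad\text{with}\quad (d,k) \in W \ \text{ and } \ (d',k') \notin W.
\]
Because $W$ is an upset of $Q_1$, we have $k \not\sqsubseteq k'$. So there is $k'' \in K$ strictly between $k$ and $k'$. Choose $c \in D$ with $p(c) = f(k'')$, and set $d'' = (d \vee c) \wedge d'$ in the chain $D$. Then $d \le d'' \le d'$. An order-preserving map between chains preserves binary joins and meets, so
\[
p(d'') = (f(k) \vee f(k'')) \wedge f(k') = f(k'').
\]
Thus $(d'',k'')$ lies in $Q_2$ strictly between $(d,k)$ and $(d',k')$, contradicting the maximality of $M$. Consequently, $A \in \Pries$.

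Conversely, suppose that the implication in Corollary~\ref{cor: reduction} holds, and let $C \subseteq B$ be a nonempty closed chain. If $C$ has an isolated point, then that point forms an open subset that lifts. Otherwise, we have the Stralka space $S(C)$, and the inclusion $S(C) \to B$ is a morphism. Since $S(C)$ is not a Priestley space, neither is $P = E \times_B S(C)$.

Let $\gamma : P \to E$ and $h : P \to S(C)$ be the projections. The fibers of $h$ are isomorphic to subspaces of $E$, so Corollary~\ref{cor: fibers} applies to $h$ viewed as a map into $B$. It yields a Stralka subspace $S(K)$ of $P$ such that $h : (K,\preceq) \to (C,\le)$ is order preserving and is not constant on any nonempty open set. In particular, $h[K]$ is infinite, and therefore the relatively open set
\[
V = \{ c \in C : h(\min K) < c < h(\max K) \}
\]
is nonempty.

We show that $V \subseteq h[K]$. If $c \in V \setminus h[K]$, then $\{ k \in K : h(k) < c \}$ is clopen in $K$, contains $\min K$, and misses $\max K$. By Lemma~\ref{lem: chains}(4), $K$ has a jump $k \lessdot k'$ with $h(k) < c < h(k')$. But $k \le k'$ in $P$, so $h(k) \sqsubseteq h(k')$ in $S(C)$, a contradiction. Hence $V \subseteq h[K] = p[\gamma[K]]$. By Lemma~\ref{lem: Stralka}(2), $\gamma[K]$ is a chain in $E$. Thus $V$ lifts, and (D2) holds.
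\end{proof}

By Lemma~\ref{lem: chains}, the order of $B$ determines both its closed chains and their topologies. We therefore obtain:

\begin{corollary}
Whether a morphism of Priestley spaces is an effective descent morphism depends only on the underlying map of posets.
\end{corollary}

Over a metrizable base, (D2) takes a simpler form.

\begin{corollary}
Let $p : E \to B$ be a $\Pries$-morphism with $B$ metrizable. Then $p$ is an effective descent morphism iff it satisfies \textup{(D1)} and every chain in $B$ is a union of countably many chains that lift.
\end{corollary}

\begin{proof}
Call a chain \emph{small} if it is such a union. A small closed chain is a countable union of closed chains that lift. So if all chains are small, (D2) follows from the Baire category theorem.

Conversely, assume (D2). It suffices to show that each closed chain $C$ is small. Let $G$ be the union of the small open subsets of $C$. Since $C$ is second countable, $G$ is small. If $G \ne C$, then (D2) applied to $C \setminus G$ gives an open subset $O$ of $C$ such that $O \setminus G$ is nonempty and lifts. Then $O$ is small, so $O \subseteq G$, a contradiction.
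\end{proof}

The next lemma is a compactness argument, familiar in the setting of prime spectra (compare \cite{DH05}).

\begin{lemma} \label{lem: finite character}
Let $p : E \to B$ be a $\Nach$-morphism.
\begin{enumerate}
\item For each $n$, the set $T_n = \{ (p(e_1), \dots, p(e_n)) : e_1 \le \dots \le e_n \}$ is closed in $B^n$.
\item A chain $C \subseteq B$ lifts iff all its finite subsets lift.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) $T_n$ is a continuous image of a compact set.

(2) Suppose all finite subsets of $C$ lift. In the compact space $\prod_{c \in C} p^{-1}(c)$, any finitely many of the closed conditions $e_c \le e_{c'}$, for $c \le c'$, can be met. Hence they can all be met, which gives an order-preserving section over $C$. The converse is clear.
\end{proof}

\begin{corollary} \label{cor: finite chains}
If every finite chain lifts along a $\Pries$-morphism $p$, then $p$ is an effective descent morphism.
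\end{corollary}

\begin{example} \label{ex: En}
Let $B \in \Pries$ and $n \ge 3$. Order $E_n(B) = B^n \times \{1, \dots, n\}$ by
\[
(t,i) \le (t',j) \iff t = t', \ i \le j, \text{ and } t_i \le t_j.
\]
The map $(t,i) \mapsto (t,i,t_i)$ embeds $E_n(B)$ in the product of the trivially ordered space $B^n$, a finite chain, and $B$. Hence $E_n(B) \in \Pries$. The morphism $p_B : E_n(B) \to B$ given by $p_B(t,i) = t_i$ is an open map, and a chain lifts along it iff it has at most $n$ elements. By Theorem~\ref{thm: main}, $p_B$ is an effective descent morphism in $\Pries$ iff every nonempty closed chain in $B$ has an isolated point.

If $B$ is a chain with $n+1$ elements, then $p_B$ is effective, so the converse of Corollary~\ref{cor: finite chains} fails. If $B$ is the Cantor set with its usual order, then $p_B$ is effective in $\Nach$ but not in $\Pries$, however large $n$ is.
\end{example}

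We can now say over which bases (D2) is redundant.

\begin{corollary} \label{cor: scattered}
For $B \in \Pries$, the following are equivalent.
\begin{enumerate}
\item Every nonempty closed chain in $B$ has an isolated point.
\item Every $\Pries$-morphism into $B$ satisfying \textup{(D1)} is an effective descent morphism.
\item Every Nachbin space over $B$ whose fibers are Priestley spaces is a Priestley space.
\end{enumerate}
\end{corollary}

\begin{proof}
Example~\ref{ex: En} gives (2)$\Rightarrow$(1). If (3) fails for $f : A \to B$, take $K$ as in Corollary~\ref{cor: fibers}. Then $f[K]$ is a nonempty closed chain without isolated points, which proves (1)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(2) follows from Corollary~\ref{cor: reduction}, since for $p$ onto the fibers of $A \to B$ embed in $E \times_B A$.
\end{proof}

\section{Codescent for distributive lattices and Nachbin proximities} \label{sec: algebra}

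In this section we pass to the algebraic duals of $\Pries$ and $\Nach$, beginning with lattices. All homomorphisms preserve the bounds. Given $h : L \to M$ in $\DL$, we say that a homomorphism $\pi : L \to N$ \emph{extends} if $\pi = \pi' \circ h$ for some homomorphism $\pi' : M \to N$. Let $p : E \to B$ be the Priestley dual of $h$, so that $p(e) = h^{-1}(e)$.

For real numbers $a < b$, the prime filters of the chain $[a,b]$ are the sets $[t,b]$ with $a < t \le b$ and $(t,b]$ with $a \le t < b$. For a homomorphism $\pi : L \to [a,b]$, let $C_\pi$ be the set of their preimages. It is the image of the dual of $\pi$, and so is a nonempty closed chain in $B$.

\begin{lemma} \label{lem: extends}
A homomorphism $\pi : L \to [a,b]$ extends iff $C_\pi$ lifts.
\end{lemma}

\begin{proof}
If $\pi = \pi' \circ h$, then $C_\pi = p[C_{\pi'}]$. Conversely, let $\sigma$ be an order-preserving section over $C_\pi$. For $m \in M$, set
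\[
T(m) = \{ t \in (a,b] : m \in \sigma(\pi^{-1}[t,b]) \}.
\]
Then $T$ is a homomorphism from $M$ to the chain of downsets of $(a,b]$, and $T(h(l)) = (a, \pi(l)]$ for $l \in L$. Thus $\pi'(m) = \sup(T(m) \cup \{a\})$ defines an extension of $\pi$.
\end{proof}

\begin{theorem}[Effective codescent for $\DL$] \label{thm: lattices}
A homomorphism $h : L \to M$ is an effective codescent morphism in $\DL$ iff
\begin{enumerate}[label={\upshape(L\arabic*)}]
\item every homomorphism from $L$ to the four-element chain extends, and
\item for every homomorphism $\pi : L \to [0,1]$ there are $0 \le a < b \le 1$ such that the truncation $\pi_{a,b} = (\pi \vee a) \wedge b : L \to [a,b]$ extends.
\end{enumerate}
\end{theorem}

\begin{proof}
Homomorphisms into the four-element chain correspond to triples $x_0 \subseteq x_1 \subseteq x_2$ of prime filters, so (L1) is equivalent to (D1). We assume these and show that (L2) is equivalent to (D2).

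Assume (D2), and let $\pi : L \to [0,1]$. Some nonempty open subset $V$ of $C_\pi$ lifts. Its preimage in the Priestley space of $[0,1]$ contains a nonempty basic open set $\{ F : b \in F, \ a \notin F \}$, where $a < b$. The image of this basic set is $C_{\pi_{a,b}}$. Hence $C_{\pi_{a,b}} \subseteq V$, and $\pi_{a,b}$ extends by Lemma~\ref{lem: extends}.

Now let $C$ be a closed chain for which (D2) fails. Let $N$ be the chain of its clopen upsets and $\rho : L \to N$ the quotient map. For $U \subsetneq V$ in $N$, call a subdivision
\[
U = U_0 \subsetneq U_1 \subsetneq \dots \subsetneq U_m = V
\]
in $N$ \emph{obstructed} if no subset of $C$ that meets every block $U_i \setminus U_{i-1}$ lifts. Since $p$ is onto, this forces $m \ge 2$.

Every pair $U \subsetneq V$ has an obstructed subdivision. Indeed, $V \setminus U$ does not lift, so by Lemma~\ref{lem: finite character} it contains points $x_1 < \dots < x_n$ having neighborhoods $O_1, \dots, O_n$ whose product misses $T_n$. It suffices to take a subdivision so fine that the $x_j$ lie in distinct blocks and the block of $x_j$ is contained in $O_j$.

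Starting from $\{\varnothing, C\}$ and repeatedly adjoining such subdivisions, we obtain a countable $N_0 \subseteq N$ that contains an obstructed subdivision of each of its pairs $U \subsetneq V$. Then $N_0$ is a countable dense bounded chain, so there is an order isomorphism $q \mapsto W_q$ from $\mathbb Q \cap [0,1]$ onto $N_0$. Define $\tau : N \to [0,1]$ by $\tau(W) = \sup\{ q : W_q \subseteq W \}$. This is a homomorphism with $\tau(W_q) = q$. Put $\pi = \tau \circ \rho$.

Let $0 \le a < b \le 1$. Choose rationals $a < q_0 < \dots < q_m < b$ such that the $W_{q_i}$ form an obstructed subdivision. For $i \ge 1$, the prime filter $\tau^{-1}[q_i,1]$ of $N$ contains $W_{q_i}$ but not $W_{q_{i-1}}$. Therefore $\pi^{-1}[q_i,1]$ is a point of $W_{q_i} \setminus W_{q_{i-1}}$. All these points belong to $C_{\pi_{a,b}}$, so this chain does not lift. By Lemma~\ref{lem: extends}, $\pi_{a,b}$ does not extend, and (L2) fails.
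\end{proof}

Condition (L2) quantifies over homomorphisms, and we next show that something of this kind is unavoidable. We view a homomorphism $h : L \to M$ as a two-sorted structure. Recall that the logic $\mathcal L_{\omega_1\omega}$ allows countable conjunctions and disjunctions.

\begin{theorem} \label{thm: not Borel}
No sentence of $\mathcal L_{\omega_1\omega}$, and hence no set of first-order sentences, characterizes the effective codescent morphisms among the homomorphisms of countable bounded distributive lattices.
\end{theorem}

\begin{proof}
Let $Z$ be the Cantor set with its usual order, and let $\mathcal K$ be the space of closed subsets of $Z$ with the Vietoris topology. For $B \in \mathcal K$, let $h_B$ be the dual of $p_B : E_3(B) \to B$. By Example~\ref{ex: En}, $h_B$ is an effective codescent morphism iff $B$ is scattered, that is, countable.

Since $B$ and $E_3(B)$ are subspaces of $Z$ and $E_3(Z)$, the structure $h_B$ is a quotient of the countable structure $h_Z$. Two clopen upsets are identified in $h_B$ iff their symmetric difference misses $B$ or $E_3(B)$, according to their sort. This is a finite Boolean combination of conditions $B \cap U = \varnothing$ with $U$ clopen in $Z$, so it defines a clopen subset of $\mathcal K$. Quantifiers over $h_B$ can be replaced by countable conjunctions and disjunctions over the elements of $h_Z$. By induction on formulas with parameters from $h_Z$, the set $\{ B \in \mathcal K : h_B \models \varphi \}$ is therefore Borel for each sentence $\varphi$. But the countable members of $\mathcal K$ do not form a Borel set, by a theorem of Hurewicz (see \cite[Thm.~27.5]{Kec95}).
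\end{proof}

The situation for Nachbin spaces is quite different. For $X \in \Nach$ and $f, g \in C(X)$, write $f \prec g$ if $f \le c \le g$ for some order-preserving $c \in C(X)$. We use two results from \cite[Sec.~6]{BM26}. First, $\prec$ is uniformly closed in $C(X) \times C(X)$. Second, the functor sending $X$ to $(C(X), \prec)$ and $p$ to composition with $p$ is a dual equivalence between $\Nach$ and the category $\unbal$ of uniformly complete bounded archimedean $\ell$-algebras with a closed Nachbin proximity. Part (1) of the next lemma is a form of the ordered insertion theorem of \cite{Pri71}.

\begin{lemma} \label{lem: insertion}
Let $X \in \Nach$ and $f, g, h \in C(X)$.
\begin{enumerate}
\item $f \prec g$ iff $f(x) \le g(y)$ for all $x \le y$.
\item There is $k \in C(X)$ with $f \prec k$ and $k + g \prec h$ iff $f(x) + g(y) \le h(z)$ for all $x \le y \le z$.
\end{enumerate}
\end{lemma}

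\begin{proof}
In both parts, only the implication from right to left needs proof.

(1) Let $\varepsilon > 0$, and choose $t_j = t_0 + j\varepsilon$ for $0 \le j \le n$ with $t_0 \le f \le g \le t_n$. For $j < n$, the closed sets $\up\{ f \ge t_{j+1} \}$ and $\down\{ g \le t_j \}$ are disjoint. By Nachbin's separation theorem \cite{Nac65}, there is a continuous order-preserving $u_j : X \to [0,1]$ that is $1$ on the first and $0$ on the second. Then $c = t_0 + \varepsilon \sum_j u_j$ satisfies $f - \varepsilon \le c \le g + \varepsilon$. Since $\prec$ is closed, $f \prec g$.

(2) Put $\varphi(y) = \max\{ f(x) : x \le y \}$ and $\psi(y) = \min\{ h(z) : y \le z \}$. The sets $\{ \varphi \ge t \} = \up\{ f \ge t \}$ are closed, so $\varphi$ is upper semicontinuous. Dually, $\psi$ is lower semicontinuous. By assumption $\varphi \le \psi - g$, so the Kat\v{e}tov--Tong theorem gives $k \in C(X)$ with $\varphi \le k \le \psi - g$. Now apply (1).
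\end{proof}

\begin{theorem}[Effective codescent for $\unbal$] \label{thm: unbal}
A morphism $\alpha : (R, \prec) \to (R', \prec)$ is an effective codescent morphism in $\unbal$ iff, for all $f, g, h \in R$,
\begin{multline*}
\exists k' \in R' \ \big( \alpha(f) \prec k' \text{ and } k' + \alpha(g) \prec \alpha(h) \big) \\
\Longrightarrow \ \exists k \in R \ \big( f \prec k \text{ and } k + g \prec h \big).
\end{multline*}
\end{theorem}

\begin{proof}
We may assume that $\alpha : C(B) \to C(E)$ is composition with a $\Nach$-morphism $p : E \to B$. By Lemma~\ref{lem: insertion}, the displayed condition says that an inequality $f(x) + g(y) \le h(z)$ valid on $T_3$ is valid for all $x \le y \le z$ in $B$. By Proposition~\ref{prop: Nach}, we must show that this is equivalent to (D1). It clearly follows from (D1).

If (D1) fails, take $b_0 \le b_1 \le b_2$ with $(b_0,b_1,b_2) \notin T_3$. By Lemma~\ref{lem: finite character}(1), the $b_i$ have open neighborhoods $O_i$ whose product misses $T_3$. Choose continuous $u_i : B \to [0,1]$ that vanish outside $O_i$ and satisfy $u_i(b_i) = 1$. Then $u_0(x) + u_1(y) \le 2 - u_2(z)$ holds on $T_3$ and fails at $(b_0,b_1,b_2)$.
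\end{proof}

\section{Comparison with the work of Janelidze and Sobral} \label{sec: comparison}

We conclude by showing how the earlier results follow from Theorem~\ref{thm: main}. For trivially ordered $B$, conditions (D1) and (D2) both say that $p$ is onto, in agreement with Makkai's theorem on Stone spaces.

The first case settled in \cite{JS14} is that of a finite codomain. It is covered by Corollary~\ref{cor: scattered}, which identifies all codomains over which (D1) alone suffices. Among them are all scattered Priestley spaces and all Priestley spaces satisfying the ascending or the descending chain condition.

The second case settled in \cite{JS14} is that of maps that are open and order-open. Example~\ref{ex: En} shows that openness together with (D1) is not sufficient. On the other hand, the order-theoretic hypothesis is sufficient without openness.

\begin{corollary} \label{cor: going up}
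Let $p : E \to B$ be an onto $\Pries$-morphism such that $p[\up e] = \up p(e)$ for all $e \in E$, or $p[\down e] = \down p(e)$ for all $e \in E$. Then $p$ is an effective descent morphism.
\end{corollary}

\begin{proof}
A finite chain can be lifted one point at a time, starting from its least element in the first case and from its greatest in the second. Apply Corollary~\ref{cor: finite chains}.
\end{proof}

\begin{remark}
The Priestley dual of an embedding of Heyting algebras satisfies the first hypothesis of Corollary~\ref{cor: going up}. Hence every such embedding is an effective codescent morphism in $\DL$.
\end{remark}

\begin{remark}
The category $\Pries$ is isomorphic to the category of spectral spaces and spectral maps \cite{Cor75}, so Theorem~\ref{thm: main} also describes the effective descent morphisms of spectral spaces. For instance, let $R \to R'$ be a faithfully flat homomorphism or an integral extension of commutative rings. By the going-down and going-up theorems, Corollary~\ref{cor: going up} applies to $\operatorname{Spec} R' \to \operatorname{Spec} R$, which is therefore an effective descent morphism of spectral spaces.
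\end{remark}

\end{document}
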